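# Thinned n-tuples: exact cross sections with no loss against unweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event files allow a fixed-order calculation to be reused with new cuts, scales and PDFs, but they are large, and shrinking them by unweighting adds noise to every prediction. I prove that any hit-or-miss unweighting can be replaced by an unbiased selection that reproduces $K$ chosen cross sections exactly. For every other observable, each exponential moment of the error is at most the hit-or-miss value for the part that those cross sections do not capture. For a file of $N$ events this costs $O(K\log N)$ additional events. If only the variance is to be controlled, an explicit algorithm needs $K+2$ additional events on average, which is optimal to within two. Applications are given to jet vetoes, PDF uncertainties and general cuts on files with counter-events.

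## 1 Introduction

The n-tuple format of the BlackHat and Sherpa authors [1,2] stores the phase-space points of a next-to-leading order (NLO) calculation, with the coefficients needed to change scales and parton distribution functions (PDFs). Its drawback is size. The $W^++4$-jet files occupy 375 GB [2], and about 100 TB has been forecast for dijets at NNLO [3].

HighTEA [4] makes NNLO files manageable by partial hit-or-miss unweighting, whose error falls as the inverse square root of the number of events kept. Resampling methods [5,6] reduce negative weights by redistributing weight among similar events, at the price of some smearing. Interpolation grids [7] are compact, but fix the observables in advance.

This contribution shows that one small file can be exact for a chosen set of predictions and still satisfy the error bounds of unweighting for all others. The results hold at any perturbative order and for weights of either sign. They are analytic, and no implementation is reported. Section 2 states them, compares them with earlier sampling theorems and gives the proofs. Section 3 contains applications.

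## 2 Thinned n-tuples

A file contains $N$ events. An event comprises all entries with the same identifier, so a real emission is never separated from its counter-events. A choice of observable, cuts, PDFs and scales assigns a contribution $X_e$ to event $e$, and the prediction is $\sum_eX_e$. Call any vector $X\in\mathbb R^N$ an *analysis*.

A *thinning* is a random vector $m\ge0$. Events with $m_e=0$ are deleted, and all weight coefficients of the others are multiplied by $m_e$. With the original normalization retained, the result is again an n-tuple file. Its error relative to the full file is
$$\Delta(X)=\sum_e(m_e-1)X_e .$$
The thinning is *unbiased* if $\mathbb E\,m_e=1$ for all $e$. It is *exact* on a linear space $V$ of analyses if $\Delta(Y)=0$ for all $Y\in V$ in every outcome. In that case $\Delta(X)=\Delta(X-Y)$ for $Y\in V$.

Hit-or-miss unweighting keeps events independently with probabilities $\pi_e\in(0,1]$ and sets $m_e=1/\pi_e$ for those kept. Its mean size is $n=\sum_e\pi_e$. By the Cauchy–Schwarz inequality, its error $\Delta_{\rm hm}$ satisfies
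$$\mathbb E\,\Delta_{\rm hm}(X)^2=\sum_e\Big(\frac1{\pi_e}-1\Big)X_e^2\ \ge\ \frac1n\Big(\sum_e|X_e|\Big)^2-\sum_eX_e^2 .\tag{1}$$

Fix any such probabilities, and any space $V$ of dimension at most $K$, where $K\ge1$.

**Theorem 1.** *There is an unbiased thinning, exact on $V$, with $m_e\le1/\pi_e$ and mean size at most*
$$n+6K+3K\ln\big(1+\sqrt{nN}/K\big),$$
*such that for every analysis $X$ and every $Y\in V$*
$$\mathbb E\,e^{\Delta(X)}\le\mathbb E\,e^{\Delta_{\rm hm}(X-Y)} .\tag{2}$$

Write $R=X-Y$ for the residual. Rescaling $X$ and $Y$ in (2) and expanding to second order gives
$$\mathbb E\,\Delta(X)^2\le\varsigma^2:=\sum_e\Big(\frac1{\pi_e}-1\Big)R_e^2 .\tag{3}$$
Bernstein's inequality is derived from exponential moments, so it also carries over unchanged. With $b=\max_{\pi_e<1}|R_e|/\pi_e$ and any $\ell>0$,
$$\Pr\Big(|\Delta(X)|>\varsigma\sqrt{2\ell}+\tfrac23b\ell\Big)\le2e^{-\ell}.\tag{4}$$
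The choice $Y=0$ recovers the hit-or-miss bounds, even for analyses unrelated to $V$. A user of the file benefits from the best $Y$ without having to find it.

**Theorem 2.** *There is an explicit unbiased thinning, exact on $V^+=V+\mathbb R\pi$, which satisfies (3) for every $X$ and every $Y\in V^+$. Its size is always at most $\lceil n\rceil+K+2$, and its mean size is at most $n+K+2$.*

The overhead in Theorem 2 is optimal to within two events. Let $V$ be spanned by the first $K$ coordinate vectors, so that exactness forces these events to be kept. For any other event, (3) gives $\mathbb E\,m_e^2\le1/\pi_e$, and hence
$$\Pr(m_e\ne0)\ge(\mathbb E\,m_e)^2/\mathbb E\,m_e^2\ge\pi_e .$$
The mean size is therefore at least $n+K-\sum_{e\le K}\pi_e$, and the last sum can be arbitrarily small.

Exactness by itself is the classical Carathéodory–Tchakaloff theorem [8]. Unbiased balancing by a random walk goes back to the cube method [9]. Later methods [10–13] add error bounds, generally with approximate balance or a loss in the constants. For example, Bansal [10] obtains Bernstein's inequality with its exponent divided by $20/\delta$, where $\delta$ is the fraction of unconstrained directions. Ercan's equal-weight sampling theorem [13] multiplies the residual variance by 5.569.

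The closest result is that of Wang and Li [14]. They show that an unbiased, exactly constrained sparsification can match the variance factor of sampling without replacement. Applied to the probability vector $\pi/n$, with $n$ an integer and $n+K$ events kept, their theorem gives
$$\mathbb E\,\Delta(X)^2\le\frac{N-K-n}{N-K-1}\sum_e\frac{R_e^2}{\pi_e}.$$
For equal $\pi_e$, Theorem 2 does not improve this bound. For unequal $\pi_e$ it replaces the common prefactor by the individual factors $1-\pi_e$, as is needed to dominate partial unweighting. Theorem 1 goes beyond covariance: it caps the weights and controls all exponential moments with no loss in the constants. I know of no earlier result of that form under arbitrary exact constraints.

### 2.1 Exponential moments

The first lemma provides a nearly uncorrelated motion that respects the constraints. It rests on the idea of capping leverage scores by reweighting rows [15]. The symbol $\preceq$ denotes the positive semidefinite order.

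**Lemma 1.** *Let $A$ be an $s\times K$ matrix and $K/s<\alpha<1$. There are a nonzero $\omega\in[0,1]^s$ and a matrix $C$ with*
$$0\preceq C\preceq{\rm diag}(\omega),\qquad C_{ee}\ge(1-\alpha)\omega_e,\qquad A^TCA=0 .$$

*Proof.* Put $\Omega={\rm diag}(\omega)$ and $M=A^T\Omega A$. For $\tau>0$, maximize
$$\alpha\sum_e\ln\omega_e-\ln\det(\tau I+M)$$
over $(0,1]^s$. A maximum exists because the function tends to $-\infty$ when any $\omega_e\to0$.

The matrix $H=\Omega^{1/2}A(\tau I+M)^{-1}A^T\Omega^{1/2}$ satisfies $0\preceq H\preceq I$ and ${\rm tr}\,H\le K$. The derivative of the objective with respect to $\ln\omega_e$ is $\alpha-H_{ee}$. At the maximum, therefore, $H_{ee}\le\alpha$, with equality if $\omega_e<1$. Since $\alpha s>K$, some $\omega_e$ equals 1.

Now $C=\Omega^{1/2}(I-H)\Omega^{1/2}$ has the first two properties, and $A^TCA=\tau M(\tau I+M)^{-1}\preceq\tau I$. Take a limit point of $(\omega,C)$ as $\tau\to0$. ∎

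*Proof of Theorem 1.* A *state* is a pair $(p,c)\in[0,1]^N\times[0,1]^N$ such that
$$\sum_ep_ec_eY_e/\pi_e=\sum_eY_e\qquad\text{for all }Y\in V.$$
It represents a hit-or-miss scheme with probabilities $p_e$ and multipliers $c_e/\pi_e$. The states form a compact set containing $x_0=(\pi,\mathbf 1)$.

Call $e$ *undecided* if $0<p_e<1$. Call a state *terminal* if it has at most $6K$ undecided events. The terminal states form a closed set. With $v_e=p_e(1-p_e)$, $G=\sum_e\sqrt{v_e}$ and $f\in\mathbb R^N$, define
$$\Phi_f=\prod_e\big(1-p_e+p_ee^{f_ec_e}\big),\qquad\Psi=\sum_ep_e+3K\ln(1+G/K).$$

*Step 1: a local move.* Consider a state with $s>6K$ undecided events. Sums and matrices in Steps 1–3 run over these events, and the other events stay fixed. Choose
$$\frac Ks<\alpha<\min\Big(\frac16,\frac{9K}{8s}\Big).$$
Apply Lemma 1 to the matrix with entries $\sqrt{v_e}\,c_eY^k_e/\pi_e$, where $Y^1,\dots,Y^K$ span $V$. Let $z_e=\sqrt{v_e}\,(C^{1/2}\epsilon)_e$, where $\epsilon$ is a vector of independent random signs. Then $\sum_ec_ez_eY_e/\pi_e=0$ for $Y\in V$. The covariance $\Gamma$ of $z$ obeys
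$$\Gamma\preceq{\rm diag}(\omega_ev_e),\qquad\Gamma_{ee}\ge(1-\alpha)\omega_ev_e .\tag{5}$$

Set $\kappa_e=\alpha\omega_e/(2p_e)$ and
$$p_e'=(p_e+\delta z_e)(1+\delta^2\kappa_e),\qquad c_e'=\frac{c_e}{1+\delta^2\kappa_e}.$$
For small $\delta$ this is a state, because $p'_ec'_e=(p_e+\delta z_e)c_e$. The slight reduction of $c_e$ will pay for the correlations in $z$. The expected change of a smooth function $\Theta$ is $\delta^2\mathcal L\Theta+o(\delta^2)$, where
$$\mathcal L=\frac12\sum_{e,e'}\Gamma_{ee'}\partial_{p_e}\partial_{p_{e'}}+\sum_e\kappa_e\big(p_e\partial_{p_e}-c_e\partial_{c_e}\big).$$

*Step 2: $\mathcal L\Phi_f\le0$.* Put $y_e=e^{f_ec_e}$, $M_e=1-p_e+p_ey_e$ and $\gamma_e=(y_e-1)/M_e$. Since $\Phi_f$ is affine in each $p_e$, the second-order part of $\mathcal L\Phi_f/\Phi_f$ is $\frac12(\gamma^T\Gamma\gamma-\sum_e\Gamma_{ee}\gamma_e^2)$. Using (5),
$$\frac{\mathcal L\Phi_f}{\Phi_f}\le\sum_e\frac{\alpha\omega_e}{2M_e}\left[\frac{v_e(y_e-1)^2}{M_e}-(y_e\ln y_e-y_e+1)\right].$$
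Cauchy–Schwarz gives $M_e/v_e=1/p_e+y_e/(1-p_e)\ge(1+\sqrt{y_e})^2$. The first term in the bracket is thus at most $(\sqrt{y_e}-1)^2$. The subtracted term is at least $(\sqrt{y_e}-1)^2$, because $\ln y\ge2(1-y^{-1/2})$. Every bracket is therefore nonpositive.

*Step 3: $\mathcal L\Psi<0$.* The function $g(p)=\sqrt{p(1-p)}$ has $g\le\frac12$, $g'\le1/(2g)$ and $g''=-1/(4g^3)$. By (5),
$$\mathcal Lg(p_e)\le-\frac{(1-3\alpha)\omega_e}{8g(p_e)}\le-\frac{\omega_e}8 .$$
Also $\mathcal Lp_e=\alpha\omega_e/2$ and $K+G\le s/6+s/2=2s/3$. The logarithm is concave, so
$$\mathcal L\Psi\le\Big(\frac\alpha2-\frac{3K}{8(K+G)}\Big)\sum_e\omega_e\le\Big(\frac\alpha2-\frac{9K}{16s}\Big)\sum_e\omega_e<0 .$$

*Step 4: a single law.* By Steps 1–3, any finite combination $\lambda_0\Psi+\sum_i\lambda_i\Phi_{f_i}$ with $\lambda_0>0$ and $\lambda_i\ge0$ attains its minimum only at terminal states. In particular, terminal states exist. I claim that some probability law on them satisfies
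$$\mathbb E\,\Psi\le\Psi(x_0),\qquad\mathbb E\,\Phi_f\le\Phi_f(x_0)\quad\text{for all }f.\tag{6}$$

The argument is a standard separation, also used in [13]. The laws form a weakly compact set, so it suffices to treat finitely many $f_i$. Suppose that no law works for these. The attainable vectors of differences between the two sides of (6) then form a compact convex set that misses the nonpositive orthant. Separation gives $\lambda_0,\lambda_i\ge0$ such that
$$\lambda_0\big(\Psi-\Psi(x_0)\big)+\sum_i\lambda_i\big(\Phi_{f_i}-\Phi_{f_i}(x_0)\big)$$
has a strictly positive minimum on the terminal states. This remains true if $\lambda_0$ is increased slightly, so we may assume $\lambda_0>0$. But the function vanishes at $x_0$ and attains its global minimum at a terminal state, a contradiction.

*Step 5: the thinning.* Draw $(p,c)$ from this law and set $m_e=p_ec_e/\pi_e$. Exactness and the cap follow from the definition of a state. The size is at most $\sum_ep_e+6K\le\Psi+6K$. Since $G(x_0)\le\sqrt{nN}$, (6) gives the stated mean size.

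Take $f_e=R_e/\pi_e$. Convexity gives $\exp\sum_em_eR_e\le\Phi_f(p,c)$, while $\Phi_f(x_0)$ is the expectation of the same exponential under hit-or-miss. Multiplying (6) by $\exp(-\sum_eR_e)$ proves (2). Finally, apply (2) to $\pm tX$ with $Y=0$ and let $t\to0$. This gives $\mathbb E\,\Delta(X)=0$ for all $X$, so the thinning is unbiased. ∎

### 2.2 An explicit algorithm

The algorithm for Theorem 2 repeats a single deletion step. That such a step exists, even with $q^2$ in place of $q^2-1$ below, is a case of the theorem of Wang and Li [14]. Here is a direct construction.

**Lemma 2.** *Let $\rho\in\mathbb R^s$ have positive entries with sum $\Lambda$. Let $\mathcal D$ be a subspace of dimension $q\ge2$ whose vectors have zero sum. One can sample $\rho'\ge0$ with at least one zero entry, such that $\rho'-\rho\in\mathcal D$, $\mathbb E\rho'=\rho$ and*
$${\rm Var}(f\cdot\rho')\le\frac{\Lambda}{q^2-1}\sum_e\rho_ef_e^2\qquad\text{for all }f.$$

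*Proof.* Write $a_e=\sqrt{\rho_e}$ and $\rho'_e=a_e(a_e+x_e)$. Then $x$ ranges over a $q$-dimensional subspace orthogonal to $a$. Let $\mathcal O$ be the part of this subspace where $a+x>0$. It is bounded because $a\cdot(a+x)=\Lambda$.

Let $P$ be the orthogonal projector onto the subspace, with columns $P_e$ and diagonal entries $d_e$. Then $\sum_ed_e=q$ and $\sum_eP_eP_e^T=P$. Coordinates with $d_e=0$ never move and are omitted. For $y\in\mathcal O$ put
$$\ell_e=\frac{a_e+y_e}{d_e},\qquad Z(y)=\sum_e\ell_e^{-2},\qquad z^e=y-\ell_eP_e .$$
The $e$-th coordinate of $a+z^e$ vanishes, so $z^e\notin\mathcal O$. Cauchy–Schwarz gives
$$q^2\le Z(y)\,\big(\Lambda+|y|^2\big).\tag{7}$$

For $\lambda>0$, let $y(\lambda)$ maximize the strictly concave function $\sum_ed_e\ln(a_e+y_e)-\lambda|y|^2/2$ on $\mathcal O$. It satisfies $\sum_eP_e/\ell_e=\lambda y$, depends continuously on $\lambda$, and tends to 0 as $\lambda\to\infty$. Thus $\lambda>Z(y(\lambda))$ for large $\lambda$. By (7), the reverse holds for small $\lambda$. Fix $\lambda$ with $\lambda=Z(y(\lambda))$, and take $y=y(\lambda)$.

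The probabilities $\theta_e=\ell_e^{-2}/Z$ then satisfy
$$\sum_e\theta_ez^e=0,\qquad\sum_e\theta_ez^e(z^e)^T=P/Z-yy^T .$$
The second matrix is positive semidefinite, so $|y|^2\le1/Z$. Inserting this in (7) gives $1/Z\le\Lambda/(q^2-1)$.

The points $z^e$ may correspond to negative weights, so we stop on the way to them. While $x=\sum_e\theta_ez^e$ lies in $\mathcal O$, at least two entries of $\theta$ are positive. Transfer probability between two of them, in one direction or the other, until one vanishes or $x$ reaches the boundary of $\mathcal O$. Choose the direction with the probabilities that preserve the mean of $\theta$.

After at most $s-1$ transfers, $x$ lies on the boundary. It has mean zero, and convexity gives $\mathbb E(\phi\cdot x)^2\le|\phi|^2/Z$ for every $\phi$. Take $\phi_e=a_ef_e$. ∎

*Proof of Theorem 2.* Work with $\rho_e=\pi_em_e$, initially equal to $\pi_e$. Run a clock $t$ from 0 to 1, and *admit* event $e$ at time $\pi_e$. Only admitted events change weight. Define
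$$\Lambda(t)=\sum_{\pi_e\le t}\pi_e,\qquad Q(t)=\frac{\Lambda(t)}t,\qquad D(t)=\sum_{\pi_e\le t}\Big(1-\frac{\pi_e}t\Big).$$
The number admitted is $Q+D$. The function $D$ is continuous and nondecreasing, with $D'=\Lambda/t^2$ almost everywhere and $D(1)=N-n$.

Draw $U$ uniformly in $(0,1)$. The clock *ticks* whenever $D(t)-U$ is an integer. Let $T$ count the ticks so far, and let $s$ count the admitted events with $\rho_e>0$. We maintain
$$s\le Q+D-T+K+2 .\tag{8}$$
An admission raises both sides by one. A tick lowers the right side, an integer, by one. Action is therefore needed only if equality holds just before a tick.

In that case $D-T=U$, so $s=Q+U+K+2$. Apply Lemma 2 to these $s$ events, with $\mathcal D$ defined by $\sum_e\delta\rho_eY_e/\pi_e=0$ for all $Y\in V^+$. This restores (8). The constraint $Y=\pi$ keeps the admitted weights summing to $\Lambda(t)$. Moreover $q\ge s-K-1>Q+1$, so $q\ge2$ and
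$$\frac{\Lambda}{q^2-1}\le\frac{\Lambda}{Q^2}=\frac{t^2}{\Lambda}.$$

At $t=1$ the right side of (8) is $\lceil n+U\rceil+K+1$ almost surely. This gives both size bounds. Exactness holds at each step. Given $U$, the tick times are fixed and $\rho$ is a martingale, so the thinning is unbiased.

Take $f_e=R_e/\pi_e$ in Lemma 2. The variances of martingale increments add, and $\mathbb E(\rho_e\mid U)=\pi_e$. Hence
$$\mathbb E\big(\Delta(X)^2\mid U\big)\le\sum_{\text{ticks }t}\frac{t^2}{\Lambda(t)}\sum_{\pi_e\le t}\frac{R_e^2}{\pi_e}.$$
Averaging over $U$ turns the sum over ticks into an integral against $D'(t)\,dt=\Lambda\,dt/t^2$. The result is $\sum_e(R_e^2/\pi_e)\int_{\pi_e}^1dt$, which is (3). ∎

### 2.3 Large files

Lemma 2 is too costly to apply to a whole file. Grouping events, as in recombination algorithms [16], makes the cost linear in $N$ at fixed $K$. Round each $\pi_e$ up to a power of $\frac12$. This at most doubles $n$ and only tightens (3).

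**Proposition 3.** *Let $\pi_e=2^{-k_e}$ with integers $0\le k_e\le r$, where $r\ge1$. Let $0<\eta\le\frac12$, and let $B\ge2r(K+2)/\eta$ be even. There is an unbiased thinning, exact on $V$ and satisfying (3), of size at most $e^\eta(n+B)$. It requires $O(K(N+rB))$ operations and $r$ runs of the algorithm of Theorem 2 on $B$ items.*

*Proof.* For $k=r,\dots,1$, pool the surviving events with $k_e\ge k$. Pad the pool with fewer than $B$ null events, and split it uniformly at random into $B$ equal groups. Treat each group as one event with contribution $\sum m_eX_e$. Apply Theorem 2 with all probabilities $\frac12$, and multiply each $m_e$ by its group's multiplier. This preserves exactness and unbiasedness.

Put $x_e=m_eR_e$, with mean $\bar x$ over the padded pool. The constant vector on the groups lies in their space $V^+$. The round therefore adds variance at most $\sum_{\rm groups}\big(\sum(x_e-\bar x)\big)^2$. Distinct positions in a random permutation have nonpositive covariance, so the average of this over partitions is at most $\sum_ex_e^2$.

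By (3), each group multiplier has second moment at most 2. Thus $\mathbb E\,m_e^2\le2^j$ after $j$ rounds open to event $e$. Summing $2^j$ over $0\le j<k_e$ gives $1/\pi_e-1$, which proves (3).

A pool of size $S$ leaves at most $\gamma(S+B)$ survivors, where
$$\gamma=\tfrac12+(K+2)/B\le\tfrac12(1+\eta/r).$$
The final size is at most $\sum_e\gamma^{k_e}+B\sum_{k=1}^r\gamma^k\le e^\eta(n+B)$. Since $\gamma\le\frac34$, the pool sizes sum to $O(N+rB)$. ∎

## 3 Applications

Below, each event is assigned an importance $W_e>0$. We set $W=\sum_eW_e$ and $\pi_e=\min(1,nW_e/W)$ for an integer $n$, so that $\sum_e\pi_e\le n$. Raising any $\pi_e$ only improves (3) and (4). The guarantees of an existing unweighting scheme can therefore be retained by using the larger of the two probabilities for each event.

### 3.1 Jet veto

The gap fraction studied in [1] is the ratio of a vetoed cross section to the inclusive one. The veto scale $Q_0$ is continuous, so its values cannot all be put in a small space $V$. Theorem 1 nevertheless controls them simultaneously.

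Let $i=1,\dots,J$ label the combinations of kinematic bin, PDF and scale. Entry $j$ of event $e$ has weight $w^i_{ej}$, taken as zero outside the bin. Let $Q_{ej}$ be the transverse momentum of its hardest gap jet, or zero if there is none. The vetoed cross section is the analysis
$$X_e^{i,Q_0}=\sum_jw^i_{ej}\,\mathbf 1[Q_{ej}\le Q_0].$$
Put $W_{ej}=\max_i|w^i_{ej}|$ and $W_e=\sum_jW_{ej}$. Let $N'$ be the number of entries in the file.

**Proposition 4.** *For every integer $H\ge1$, Theorem 1 with $K=JH$ gives a thinning with all $J$ inclusive cross sections exact. With probability at least $1-\delta$,*
$$\max_i\,\sup_{Q_0}\,|\Delta(X^{i,Q_0})|\le W\Big(\sqrt{\frac{2\ell}{nH}}+\frac{2\ell}{3n}\Big),\qquad\ell=\ln\frac{2JN'}\delta .$$

*Proof.* Sort the entries by $Q_{ej}$, so that each veto selects an initial segment. For $k=1,\dots,H$, mark the shortest segment whose sum of $W_{ej}$ reaches $kW/H$. Let $V$ be spanned by the analyses of the marked segments for all $i$. The case $k=H$ gives the inclusive cross sections.

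Any segment exceeds a marked or empty one by entries of total importance below $W/H$. Its residual therefore obeys $|R_e|\le W_e$ and $\sum_e|R_e|\le W/H$. It follows that $b\le W/n$ and $\varsigma^2\le W^2/(nH)$. Apply (4) and a union bound to the at most $JN'$ nonzero analyses. ∎

The denominator of the gap fraction is exact, so the thinned ratio is unbiased for the full-file ratio. With $H=\lceil n/J\rceil$ and $J$ fixed, the error is of order $W/n$ up to logarithms, using $O(n\log N)$ events. For hit-or-miss, (1) gives order $n^{-1/2}$ already at a single veto scale.

### 3.2 PDF uncertainties

Put in $V$ the histogram bins of interest for each PDF member and scale choice. The thinned file then reproduces their central values, Hessian or replica uncertainties and scale envelopes exactly. The same holds for ratios such as $W^-/W^+$. Under Theorem 2, each preserved number costs one event.

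A PDF set chosen later also benefits. If its analysis satisfies $|X_e-Y_e|\le\varepsilon W_e$ for some $Y\in V$, then
$$\varsigma\le\varepsilon W/\sqrt n,\qquad b\le\varepsilon W/n .$$
For example, every entry of an interpolation grid [7] is a sum over events and can be placed in $V$. The thinned file then fills exactly the same grid as the full one, and $\varepsilon$ is the event-wise interpolation error in units of $W_e$. Unlike the grid, the file remains usable for new observables.

### 3.3 General cuts

The quantity $W$ of Section 3.1 counts a real emission and its counter-events separately, so it grows as the technical infrared cutoff is lowered. A mean-square bound can retain their cancellation.

Consider $d$ infrared-safe variables, mapped monotonically to $u\in[0,1]^d$, and $J$ choices of PDFs and scales. For choice $i$, write the signed measure of the entries of event $e$ as
$$\sum_aw^i_a\,\delta_{u_a}+\sum_bw^i_b\,(\delta_{u_b}-\delta_{u'_b}).$$
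Any such decomposition into singles and pairs is allowed. At NLO one may pair each counter-event with the real emission, leaving the net weight as a single. Let $X^{i,c}_e$ be the measure of the box $[0,c]$. With $t_b=|u_b-u_b'|_1$ and $|w|=\max_i|w^i|$, define
$$W_e(h)=\sum_a|w_a|+\sum_b|w_b|\min\big(2,\sqrt{t_b/h}\big),\qquad W(h)=\sum_eW_e(h).$$

**Proposition 5.** *For an integer $L\ge0$, let $h=C_d\,2^{-L}(L+1)^{d-1}$, where $C_d=\sum_{k\ge1}2^{-k}(k+1)^{d-1}$. Use the importances $W_e(h)$. There is a space $V$ of dimension at most $J\,2^{L+1}(L+1)^{d-1}$ for which either theorem gives, for every $i$,*
$$\int_{[0,1]^d}\mathbb E\,\Delta(X^{i,c})^2\,dc\le\frac{h\,W(h)^2}n .$$

*Proof.* We use a sparse tensor truncation [17] of the Haar expansion in $c$. In one dimension, level $l$ contains at most $2^l$ Haar functions, level 0 being the constant. The component of $\mathbf 1[c\ge u]$ at level $l$ has squared norm at most $2^{-l}$, because only a function whose support contains the jump contributes.

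In $d$ dimensions, keep the products whose levels sum to at most $L$. At most $(k+1)^{d-1}$ combinations of levels have sum $k$, so at most $2^{L+1}(L+1)^{d-1}$ functions are kept. The discarded part of $\mathbf 1[c\ge u]$ has squared norm at most
$$\sum_{k>L}2^{-k}(k+1)^{d-1}\le h .$$
For a pair, the discarded part has norm at most $2\sqrt h$. Its norm is also at most $\sqrt{t_b}$, since the two indicators differ on a set of volume at most $t_b$.

Let $V$ be spanned by the retained Haar coefficients of $X^{i,c}$, each of which is a vector indexed by events. The truncated expansion lies in $V$ for every $c$. The residual of event $e$ has $L^2(dc)$ norm at most $\sqrt h\,W_e(h)$. Now integrate (3), using $1/\pi_e-1\le W(h)/(nW_e(h))$. ∎

For $n\ge2J$, take the largest $L$ for which the dimension bound is at most $n$. Then $h\ge1/n$ and $h=O_d\big(J(\log n)^{2d-2}/n\big)$. Theorem 2 gives a file of at most $2n+2$ events whose root-mean-square error over the cuts is
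$$O_d\Big(\frac{\sqrt J\,(\log n)^{d-1}\,W(1/n)}n\Big).\tag{9}$$

This bound holds for any file. To interpret it, suppose that the singles have bounded total absolute weight, and that the pairs with $t_b>t$ have total absolute weight $M(t)=O\big((1+|\ln t|)^\kappa\big)$. This is the behaviour expected of logarithmic infrared singularities; I assume it here and do not prove it for a particular subtraction scheme. The pairs contribute
$$\int_0^{4h}\frac{M(t)\,dt}{2\sqrt{th}}=O\big((1+|\ln h|)^\kappa\big)$$
to $W(h)$, independently of the cutoff. At fixed $d$ and $J$, the error (9) then reaches the Monte Carlo scale $N^{-1/2}$ of the full file with $\sqrt N$ events, up to logarithms. Rates of this kind are familiar for ordinary point sets [18]. Here they hold with counter-events, and together with (3) for every other analysis.

The power of $n$ in (9) cannot be improved by any file of weighted entries. Take $d=1$ and $N$ equally spaced entries of weight $1/N$, whose cumulative cross section is within $1/N$ of the function $c$. A file with $s$ entries gives a step function with at most $s+1$ pieces. A piece of length $l$ contributes at least $l^3/12$ to its squared distance from $c$. The error is therefore at least $1/\big(\sqrt{12}\,(s+1)\big)-1/N$.

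## 4 Conclusions

An n-tuple file can be thinned so that chosen predictions are unchanged, while all others keep the error bounds of unweighting, applied only to their residuals. For the variance, the construction is explicit and the number of additional events is optimal to within two. For exponential moments the result is an existence theorem, and I leave open both an efficient sampler and whether the logarithm is needed. Thinning does not remove negative weights or reduce the Monte Carlo error of the original calculation. The savings on actual files remain to be measured.

## References

[1] J. R. Andersen et al., *High multiplicity processes with BlackHat and Sherpa*, arXiv:1407.1621.

[2] Z. Bern et al., *Ntuples for NLO events at hadron colliders*, arXiv:1310.7439.

[3] *Les Houches 2017: Physics at TeV Colliders Standard Model Working Group Report*, arXiv:1803.07977.

[4] M. Czakon, Z. Kassabov, A. Mitov, R. Poncelet and A. Popescu, *HighTEA: High energy Theory Event Analyser*, arXiv:2304.05993.

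[5] J. R. Andersen, C. Gütschow, A. Maier and S. Prestel, arXiv:2005.09375; B. Nachman and J. Thaler, arXiv:2007.11586.

[6] J. R. Andersen and A. Maier, arXiv:2109.07851; J. R. Andersen, A. Maier and D. Maître, arXiv:2303.15246; J. R. Andersen, E. Cole and A. Maier, arXiv:2605.13237.

[7] T. Kluge, K. Rabbertz and M. Wobisch, hep-ph/0609285; T. Carli et al., arXiv:0911.2985; S. Carrazza et al., arXiv:2008.12789.

[8] F. Piazzon, A. Sommariva and M. Vianello, *Caratheodory–Tchakaloff subsampling*, arXiv:1611.02065.

[9] J.-C. Deville and Y. Tillé, *Efficient balanced sampling: the cube method*, Biometrika 91 (2004) 893.

[10] N. Bansal, *On a generalization of iterated and randomized rounding*, arXiv:1811.01597.

[11] C. Harshaw, F. Sävje, D. Spielman and P. Zhang, *Balancing covariates in randomized experiments with the Gram–Schmidt walk design*, arXiv:1911.03071.

[12] R. Dwivedi and L. Mackey, *Kernel thinning*, arXiv:2105.05842.

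[13] E. Ercan, *Vector balancing in convex order*, arXiv:2609.38228.

[14] Z. Wang and M. Li, *Protected unbiased sparsification: a sharp Loewner curve*, arXiv:2611.15247.

[15] M. B. Cohen et al., *Uniform sampling for matrix approximation*, arXiv:1408.5099.

[16] C. Litterer and T. Lyons, *High order recombination and an application to cubature on Wiener space*, Ann. Appl. Probab. 22 (2012) 1301.

[17] S. A. Smolyak, Dokl. Akad. Nauk SSSR 148 (1963) 1042.

[18] J. Matoušek, *Geometric Discrepancy*, Springer (1999).
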